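\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

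\begin{document}

\title[Piecewise cubulation and the shape of Bruhat intervals]{Piecewise cubulation and the shape of lower Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $(W,S)$ a Coxeter system and $y\in W$, we study the number of elements of each length in the Bruhat interval $[1,y]$. For crystallographic $W$, these are the Betti numbers of a Schubert variety in a full flag variety. Bj\"orner and Ekedahl proved that they increase up to the middle degree. We show that they need not be unimodal, and can have arbitrarily many peaks, both for simply-laced and for right-angled $W$. The intervals we construct are, up to a negligible error, unions of several cubulated subintervals centered at different lengths. In the symmetric groups, we prove that the largest Betti number can occur arbitrarily near the top degree, and that $[1,y]$ need not be Sperner. We then show that Betti numbers can follow any continuous profile, at any location in the upper half of the interval. Finally, we give counterexamples in type $\tilde A_4$ to the conjecture of Burrull, Gui, and Hu that spherical Schubert varieties in the affine Grassmannian have unimodal Betti numbers.
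\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. For $y\in W$, the \emph{rank sequence} and the \emph{Poincar\'e polynomial} of the lower Bruhat interval $[1,y]$ are given by
\[
c_j(y)=\#\{x\le y\mid \ell(x)=j\}\qquad\text{and}\qquad p_y(q)=\sum_j c_j(y)\,q^j .
\]
If $W$ is the Weyl group of a Kac--Moody group, then $c_j(y)$ is the Betti number in degree $2j$ of the Schubert variety indexed by $y$ in the full flag variety. This paper settles, in the negative, the question of whether the rank sequence is always unimodal.

Bj\"orner and Ekedahl \cite[Theorem A]{BE} proved for crystallographic $W$ that
\begin{equation}\label{eq:BE}
c_i(y)\le c_j(y)\qquad\text{whenever } 0\le i<j\le \ell(y)-i .
\end{equation}
So the sequence is weakly increasing in its lower half. For finite $W$ they also proved that its last $k+1$ terms are weakly decreasing, once $\ell(y)$ is large in terms of $k$ \cite[Theorem E]{BE}. Burrull, Gui, and Hu \cite[Section 1.1]{BGH} describe unimodality in the upper half as an open problem for which no partial result was known. For intervals in Weyl groups, Brenti \cite[Conjecture 2.11]{Brenti} conjectured the stronger property of log-concavity. In parabolic quotients, unimodality does fail: Stanton \cite{Stanton} found Schubert varieties in Grassmannians whose Betti numbers have an oscillation of period two near their maximum. This does not decide the question for $[1,y]$, because $p_y$ is divisible by $1+q$ when $y\ne1$, and that factor averages out such an oscillation.

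Bishop, Mili\'cevi\'c, and Thomas \cite{BMT} call a Bruhat interval \emph{cubulated} if its Bruhat graph is spanned by a product of paths; equivalently, the interval has a Lehmer code in the sense of \cite{GG}. They build cubulations from parabolic factorizations, and observe that the Poincar\'e polynomial of a cubulated interval is a product of $q$-analogs. A cubulated interval is thus as well behaved as possible, with a symmetric and unimodal rank sequence. We find elements $y$ for which almost all of $[1,y]$ lies in $k$ cubulated subintervals $[u_i,y]$, which have comparable sizes, barely overlap, and are centered at different lengths. Each of them produces its own peak.

Say that a sequence $(c_j)$ has \emph{at least $k$ peaks} if there are indices $j_1<\dots<j_{2k-1}$ with $c_{j_1}>c_{j_2}<c_{j_3}>\dots<c_{j_{2k-1}}$. A sequence with at least two peaks is not unimodal.

\begin{restatable}{theoremx}{ThmPeaks}\label{thm:peaks}
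Let $k\ge2$ and $m\in\{3,4,\dots,\infty\}$. There is a Coxeter system $(W,S)$ with $m_{st}\in\{2,m\}$ for all distinct $s,t\in S$, and an element $y\in W$, such that the rank sequence of $[1,y]$ has at least $k$ peaks. Moreover, $[1,y]$ contains an antichain with more than $(k-1)\max_j c_j(y)$ elements.
\end{restatable}

The case $m=3$ gives Schubert varieties with non-unimodal Betti numbers in the full flag varieties of simply-laced Kac--Moody groups, and the case $m=\infty$ gives right-angled examples. The groups in Theorem~\ref{thm:peaks} are infinite and of large rank. We do not decide whether lower intervals in finite Weyl groups are unimodal.

The competition between our subintervals is an instance of the familiar coexistence of phases for independent sets in dense graphs. Non-unimodal independent set sequences were constructed by Alavi, Malde, Schwenk, and Erd\H{o}s \cite{AMSE}, and for bipartite graphs by Bhattacharyya and Kahn \cite{BK}. Flats of matroids satisfy an analog of \eqref{eq:BE}, and Divoux, Larson, Lowen, and Wang \cite{DLLW} recently showed by a different method that their counts can have many peaks.

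A graded poset is \emph{Sperner} if no antichain is larger than its largest rank. Stanley \cite{Stanley} proved this property for Weyl groups, and more generally for the cell posets of smooth projective varieties with a cell decomposition. It also holds for cubulated intervals, since it holds for products of chains. Theorem~\ref{thm:peaks} shows that it fails for lower intervals in general. Our second result shows that it fails already in type $A$. We know of no earlier example in any type.

\begin{restatable}{theoremx}{ThmTypeA}\label{thm:typeA}
\leavevmode
\begin{enumerate}
\item For every $\varepsilon>0$ there are permutations $y$, of arbitrarily large length, such that $c_j(y)$ attains its maximum only at indices $j\ge(1-\varepsilon)\ell(y)$.
\item There is a permutation $y_0\in S_{12}$ such that, for all sufficiently large $N$, the lower Bruhat interval of $(y_0,\dots,y_0)\in(S_{12})^N\subseteq S_{12N}$ is not Sperner.
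\end{enumerate}
\end{restatable}

By part (1), the number $k$ in \cite[Theorem E]{BE} cannot be replaced by any fixed positive proportion of $\ell(y)$. Part (2) uses the variance method of Alekseev \cite{Alekseev} and Engel \cite{Engel}; the new ingredient is an order ideal of $[1,y_0]$ whose average length exceeds that of $[1,y_0]$ itself.

Combining the constructions behind these two theorems, we find that the Betti numbers can take any shape, at any place that \eqref{eq:BE} leaves open.

\begin{restatable}{theoremx}{ThmShape}\label{thm:shape}
Let $g\colon\R\to[0,\infty)$ be a nonzero continuous function with compact support, let $\frac12\le\alpha<1$, and let $\varepsilon>0$. There are a simply-laced Coxeter system $(W,S)$, an element $y\in W$, and positive real numbers $a,b,C$, with $|a-\alpha\ell(y)|<\varepsilon\ell(y)$ and $1/\varepsilon<b<\varepsilon\ell(y)$, such that
\[
\left|\frac{c_j(y)}{C}-g\Bigl(\frac{j-a}{b}\Bigr)\right|<\varepsilon\qquad\text{for all } j\in\Z .
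\]
\end{restatable}

Our last result concerns affine type. For $\lambda$ a dominant element of the coroot lattice, let $b_j(\lambda)$ be the number of minimal representatives of length $j$, for the right cosets of the finite Weyl group, which lie below the translation $t_\lambda$. These are the Betti numbers of a spherical Schubert variety in the affine Grassmannian. Burrull, Gui, and Hu proved that this sequence has a log-concave limit shape under dilation of $\lambda$, and conjectured that it is unimodal for every $\lambda$ \cite[Conjecture 1.8]{BGH}. We disprove this conjecture, by exhibiting an oscillation of the kind found by Stanton. Write $\omega_i$ for the fundamental coweights.

\begin{restatable}{theoremx}{ThmAffine}\label{thm:affine}
In type $\tilde A_4$, let $\lambda=(r-2)\omega_1+(2r+1)\omega_2$ for an integer $r\ge6$. Then $\lambda$ lies in the coroot lattice, and
\[
b_{10r-2}(\lambda)>b_{10r-1}(\lambda)<b_{10r}(\lambda).
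\]
\end{restatable}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects background on Bruhat order, cubulations, and limit theorems. In Section~\ref{sec:piecewise} we attach a lower Bruhat interval to any graph, and a cubulated subinterval to each independent set of that graph. Section~\ref{sec:peaks} chooses the graphs and proves Theorem~\ref{thm:peaks}. Theorem~\ref{thm:typeA} is proved in Section~\ref{sec:typeA}, and Theorem~\ref{thm:shape} in Section~\ref{sec:shape}. Section~\ref{sec:affine}, which can be read on its own, proves Theorem~\ref{thm:affine}.

\section{Preliminaries}\label{sec:prelim}

We fix conventions for Coxeter systems in Section~\ref{sec:coxeter} and for cubulations in Section~\ref{sec:cubulations}. Section~\ref{sec:limit} contains the facts we need from probability. Throughout, $[n]=\{1,\dots,n\}$ and $[n]_q=1+q+\dots+q^{n-1}$.

\subsection{Coxeter systems and Bruhat order}\label{sec:coxeter}

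We write $m_{st}$ for the order of $st$, and $\supp(x)$ for the set of generators occurring in a reduced word for $x$. The following facts can be found in \cite[Chapters 2 and 3]{BB}.

\begin{itemize}
\item The interval $[1,y]$ is the set of products of subwords of any one reduced word for $y$. In particular, $x\le y$ implies $\supp(x)\subseteq\supp(y)$.
\item For $J\subseteq S$, let $W_J=\langle J\rangle$, and let $W^J$ be the set of elements which have no reduced word ending in a letter of $J$. Every element of $W$ is uniquely a product $vz$ with $v\in W^J$ and $z\in W_J$, and $\ell(vz)=\ell(v)+\ell(z)$.
\item A word with distinct letters is reduced. All reduced words for the resulting element are obtained from it by exchanging adjacent commuting letters.
\end{itemize}
In a direct product of Coxeter systems, lower intervals are products of lower intervals of the factors.

\subsection{Cubulations}\label{sec:cubulations}

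Following \cite[Section 3]{BMT}, the \emph{cubical lattice} $\cC(k_1,\dots,k_N)$ is the Hasse diagram of the product of the chains $\{0,1,\dots,k_i\}$. It \emph{cubulates} a Bruhat interval $[u,v]$ if it is isomorphic to a spanning subgraph of the Bruhat graph of $[u,v]$. In the cubulations used here, each edge of the lattice is sent to a covering relation. The vertex $(m_1,\dots,m_N)$ then corresponds to an element of length $\ell(u)+\sum_i m_i$, and so
\[
\sum_{x\in[u,v]}q^{\ell(x)}=q^{\ell(u)}\prod_{i=1}^N[k_i+1]_q .
\]
In other words, the length of a uniformly random element of $[u,v]$ is $\ell(u)$ plus a sum of independent variables, the $i$th of which is uniform on $\{0,\dots,k_i\}$. For example, the symmetric group $S_n$ is cubulated by $\cC(1,2,\dots,n-1)$; see \cite[Appendix A]{BMT}.

\subsection{Limit theorems}\label{sec:limit}

Let $\varphi_t$ be the density of the centered normal distribution of variance $t>0$, and put $\varphi=\varphi_1$. Besides the central limit theorem, we use two standard results.

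The first is the local limit theorem \cite[Chapter VII]{Petrov}. Let $X$ be an integer-valued random variable with mean $\mu$ and finite variance $\sigma^2$, which takes two consecutive values with positive probability. If $\Sigma_N$ is a sum of $N$ independent copies of $X$, then uniformly in $j\in\Z$,
\begin{equation}\label{eq:LLT}
\sigma\sqrt N\;\PP(\Sigma_N=j)=\varphi\Bigl(\frac{j-N\mu}{\sigma\sqrt N}\Bigr)+o(1).
\end{equation}
The second is Hoeffding's inequality \cite{Hoeffding}. If $\Sigma$ is a sum of independent variables taking values in intervals $[0,k_i]$, then for $t>0$,
\begin{equation}\label{eq:hoeffding}
\PP(\Sigma\le\E\Sigma-t)\le\exp\Bigl(-2t^2\Big/\sum_i k_i^2\Bigr).
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $X_n=U_n+Y_n$, where $U_n$ and $Y_n$ are independent and integer-valued. Suppose that $U_n$ is binomial with parameters $d_n$ and $\frac12$, where $d_n/(4n^2)\to s>0$, and that $(Y_n-\E Y_n)/n$ converges in distribution to a centered normal variable of variance $t\ge0$. Then uniformly in $j\in\Z$,
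\[
n\,\PP(X_n=j)=\varphi_{s+t}\Bigl(\frac{j-\E X_n}{n}\Bigr)+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:LLT}, we have $n\,\PP(U_n=j)=\varphi_s((j-\E U_n)/n)+o(1)$ uniformly in $j$. Put $Y_n'=(Y_n-\E Y_n)/n$ and $\xi=(j-\E X_n)/n$. Conditioning on $Y_n$ gives $n\,\PP(X_n=j)=\E\,\varphi_s(\xi-Y_n')+o(1)$. The translates of $\varphi_s$ are uniformly bounded and uniformly Lipschitz. So convergence in distribution of $Y_n'$ implies that $\E\,\varphi_s(\xi-Y_n')\to\varphi_{s+t}(\xi)$ uniformly in $\xi\in\R$.
\end{proof}

\section{Piecewise cubulation}\label{sec:piecewise}

In Section~\ref{sec:normal} we give a normal form for certain intervals in Coxeter groups with a bipartite Coxeter graph. In Section~\ref{sec:graphs} we specialize to subdivided graphs, and use the normal form to cubulate subintervals.

\subsection{A normal form}\label{sec:normal}

Suppose that $S=A\sqcup B$, where the elements of $A$ commute pairwise, and so do those of $B$. For $X\subseteq B$, let $N(X)$ be the set of $a\in A$ which fail to commute with some element of $X$. We assume that $N(B)=A$. If $X$ is a subset of $A$ or of $B$, write $s_X$ for the product of its elements. We consider
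\[
y=s_A\,s_B\,s_A .
\]

\begin{lemma}\label{lem:normal}
The map $(Y,X,Z)\mapsto s_Ys_Xs_Z$ is a bijection from the set of triples with $X\subseteq B$, $Y\subseteq N(X)$, and $Z\subseteq A$ onto $[1,y]$. It sends componentwise inclusion to Bruhat order, and
\[
\ell(s_Ys_Xs_Z)=|Y|+|X|+|Z| .
\]
\end{lemma}

\begin{proof}
Let $(Y,X,Z)$ be such a triple. The evident word for $s_Ys_X$ has distinct letters, so it is reduced, and all other reduced words arise from it by commutations. Each $a\in Y$ fails to commute with some $b\in X$, and therefore precedes $b$ in all of these words. Hence $s_Ys_X\in W^A$. Since $s_Z\in W_A$, the product $(s_Ys_X)s_Z$ is a parabolic factorization. This proves the length formula. It also proves injectivity, since the product determines its two factors, whose supports are $Y\cup X$ and $Z$.

The triple $(A,B,A)$ shows that the defining word for $y$ is reduced. So $[1,y]$ consists of the products $s_Ys_Xs_Z$ with $X\subseteq B$ and arbitrary $Y,Z\subseteq A$. A letter of $Y\setminus N(X)$ commutes with $s_X$, and can be moved into the last factor. This proves surjectivity. The statement about inclusions is the subword property.
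\end{proof}

\begin{example}
In type $A_3$, take $A=\{s_2\}$ and $B=\{s_1,s_3\}$, so that $y=3412$. Summing over $X$, we obtain $p_y=(1+q)\bigl(1+(2q+q^2)(1+q)\bigr)=1+3q+5q^2+4q^3+q^4$.
\end{example}

\subsection{Independent sets and cubulated subintervals}\label{sec:graphs}

Let $G$ be a finite simple graph with vertex set $B$, and let $L\subseteq B$ be a set of \emph{marked} vertices.

\begin{definition}\label{defn:WG}
Subdivide each edge $e$ of $G$ by a new vertex $a_e$, and attach a new leaf $a_b$ to each $b\in L$. Let $A$ be the set of new vertices. Give all edges of the resulting bipartite graph a label $m\in\{3,4,\dots,\infty\}$, and let $(W,S)$ be the Coxeter system with this Coxeter graph. We call $y=s_As_Bs_A\in W$ the \emph{element associated to} $(G,L)$.
\end{definition}

Nothing below depends on $m$. For $x\le y$, put $D(x)=B\setminus\supp(x)$. Thus $D(s_Ys_Xs_Z)=B\setminus X$, and
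\begin{equation}\label{eq:reverse}
x\le x'\quad\Longrightarrow\quad D(x)\supseteq D(x').
\end{equation}
For $D\subseteq B$, let $e(D)$ be the number of edges of $G$ with both ends in $D$, and define
\[
\omega(D)=2^{-e(D)-|D\cap L|}.
\]

\begin{corollary}\label{cor:weight}
For each $D\subseteq B$, the number of $x\le y$ with $D(x)=D$ is $4^{|A|}\omega(D)$.
\end{corollary}

\begin{proof}
We have $|N(B\setminus D)|=|A|-e(D)-|D\cap L|$. Now count the choices of $Y$ and $Z$ in Lemma~\ref{lem:normal}.
\end{proof}

For $I\subseteq B$, put $u_I=s_{B\setminus I}$. By the subword property, $[u_I,y]=\{x\le y\mid D(x)\subseteq I\}$. We write $\cC(1^{d_1},2^{d_2})$ for the cubical lattice with $d_1$ parameters equal to $1$ and $d_2$ parameters equal to $2$.

\begin{prop}\label{prop:cubulate}
Let $I$ be an independent set of $G$. Put $d_2=|I\cap L|$ and $d_1=2|A|+|I|-2d_2$. Then $[u_I,y]$ is cubulated by $\cC(1^{d_1},2^{d_2})$. This interval has $4^{|A|}\,2^{|I|}(3/4)^{d_2}$ elements, and their average length is $|A|+|B|-\frac12|I|$.
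\end{prop}

\begin{proof}
The elements of $[u_I,y]$ correspond to the triples $(Y,X,Z)$ with $X\supseteq B\setminus I$. Since $I$ is independent, every edge of $G$ has an end in $B\setminus I$. So the condition $Y\subseteq N(X)$ says only that $a_b\in Y$ implies $b\in X$, for each $b\in I\cap L$.

A triple is therefore given by the following independent choices. There are $|A|$ binary choices for $Z$. There are $|A|-d_2$ binary choices for the elements of $Y$ other than the leaves at $I\cap L$, and $|I|-d_2$ binary choices for $X\cap(I\setminus L)$. Finally, for each $b\in I\cap L$, the set $(X\cup Y)\cap\{b,a_b\}$ is a member of the chain $\emptyset\subset\{b\}\subset\{b,a_b\}$. This identifies $[u_I,y]$ with the vertex set of $\cC(1^{d_1},2^{d_2})$. By Lemma~\ref{lem:normal}, each edge of the lattice is a covering relation.

The number of elements is $2^{d_1}3^{d_2}$, and the average length is $\ell(u_I)+\frac12d_1+d_2$. These are the stated values.
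\end{proof}

The center of $[u_I,y]$ depends only on $|I|$, whereas its size also depends on the number of marked vertices in $I$. This will allow us to prescribe centers and sizes separately.

\section{Rank sequences with many peaks}\label{sec:peaks}

We define a sequence of graphs in Section~\ref{sec:construction}. In Section~\ref{sec:exhaust} we show that $k$ cubulated subintervals almost exhaust the associated Bruhat intervals. Section~\ref{sec:mixture} finds the limiting rank sequence, and Section~\ref{sec:proofA} deduces Theorem~\ref{thm:peaks}.

\subsection{The graphs}\label{sec:construction}

We first choose numbers of vertices and of marked vertices.

\begin{lemma}\label{lem:tune}
Let $1<\nu\le\frac32$ and $\zeta>0$. For large $n$ there are integers $0\le v(n)\le h(n)$ such that $h(n)/n\to\nu$ and $2^{h(n)-n}(3/4)^{v(n)}\to\zeta$.
\end{lemma}

\begin{proof}
The number $\theta=\log_2(4/3)$ is irrational and exceeds $\frac13$. Put $\gamma=(\nu-1)/\theta$, so that $0<\gamma<3(\nu-1)\le\nu$. The multiples of $\theta$ by any $\lfloor\sqrt n\rfloor$ consecutive integers are $\delta_n$-dense modulo $1$, where $\delta_n\to0$. We can thus choose integers $v(n)=\gamma n+O(\sqrt n)$ and $h(n)$ with
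\[
h(n)=n+\theta v(n)+\log_2\zeta+o(1).
\]
Both limits follow. For large $n$ we have $0\le v(n)\le h(n)$, because $0<\gamma<\nu$.
\end{proof}

Fix integers $k\ge2$ and $r\ge1$, real numbers $\nu_1,\dots,\nu_k\in(1,\frac32]$, and positive real numbers $\rho_1,\dots,\rho_k$ with sum $1$. All asymptotic notation in this section refers to $n\to\infty$ with these parameters fixed. By Lemma~\ref{lem:tune}, choose $h_i=h_i(n)$ and $v_i=v_i(n)$ such that
\begin{equation}\label{eq:tune}
h_i/n\to\nu_i\qquad\text{and}\qquad z_i/2^n\to\rho_i^{1/r},\qquad\text{where } z_i=2^{h_i}(3/4)^{v_i}.
\end{equation}
We take $n$ large enough that $h_i\le2n$ for all $i$.

\begin{definition}\label{defn:Gn}
The vertex set $B$ of the graph $G_n$ is a disjoint union of \emph{classes} $B_{i,t}$, for $i\in[k]$ and $t\in[r]$. The class $B_{i,t}$ has $h_i$ vertices, of which $v_i$ are marked. Two classes $B_{i,t}$ and $B_{i',t'}$ are \emph{adjacent} if $i\ne i'$ and $|t-t'|\le1$. Two vertices are joined by an edge exactly when their classes are adjacent.
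\end{definition}

Let $y_n$ be the element associated to this marked graph, with $A$ and $L$ as in Section~\ref{sec:graphs}. There are $3r-2$ pairs $(t,t')$ with $|t-t'|\le1$. Hence $|B|=O(n)$, and
\begin{equation}\label{eq:A}
|A|/n^2\to2\tau_0,\qquad\text{where }\tau_0=\frac{3r-2}{2}\sum_{i<i'}\nu_i\nu_{i'} .
\end{equation}
The sets $I_i=B_{i,1}\cup\dots\cup B_{i,r}$ are independent and pairwise disjoint. We put
\[
Q_i=[u_{I_i},y_n]\qquad\text{and}\qquad K_n=4^{|A|}\,2^{rn}.
\]

\begin{rmk}
The reason for using $r$ layers is as follows. The distances between the centers of the $Q_i$ will be of order $rn$, while the standard deviation of length on each $Q_i$ is of order $\sqrt{r}\,n$. So the centers separate when $r$ is large.
\end{rmk}

\subsection{Exhaustion by cubulated subintervals}\label{sec:exhaust}

The next result is the main estimate.

\begin{prop}\label{prop:exhaust}
The following hold as $n\to\infty$.
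\begin{enumerate}
\item $|Q_i|=(\rho_i+o(1))K_n$ for each $i\in[k]$.
\item For $i\ne i'$, the set $Q_i\cap Q_{i'}=\{x\le y_n\mid D(x)=\emptyset\}$ has $2^{-rn}K_n$ elements.
\item The number of elements of $[1,y_n]$ outside $Q_1\cup\dots\cup Q_k$ is $O\bigl(n\,2^{-n^{2/3}}K_n\bigr)$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition~\ref{prop:cubulate} gives $|Q_i|=4^{|A|}z_i^r$, so (1) follows from \eqref{eq:tune}. Part (2) follows from the disjointness of the $I_i$ and Corollary~\ref{cor:weight}.

By the same corollary, for (3) we must show that the sum of $\omega(D)$, over all $D\subseteq B$ which lie in no $I_i$, is $O(n\,2^{-n^{2/3}}2^{rn})$. We will use that
\begin{equation}\label{eq:class}
\sum_{D'\subseteq B_{i,t}}2^{-|D'\cap L|}=2^{h_i-v_i}(3/2)^{v_i}=z_i=O(2^n).
\end{equation}
Call a class \emph{heavy} for $D$ if it contains at least $n^{2/3}$ elements of $D$. Every $D$ falls under one of three cases.

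\emph{Case 1: two adjacent classes are heavy.} Then $e(D)\ge n^{4/3}$. Since $|B|\le2krn$, these sets contribute at most $2^{2krn-n^{4/3}}$.

\emph{Case 2: at most $r-1$ classes are heavy.} There are at most $2^{kr}$ choices for the set of heavy classes. Fix one, and use the bound $\omega(D)\le2^{-|D\cap L|}$, which is a product over the classes. By \eqref{eq:class}, each heavy class contributes a factor $O(2^n)$. Each other class contributes at most its number of subsets of size less than $n^{2/3}$, which is at most $(2n+1)^{n^{2/3}}=2^{o(n)}$. So these sets contribute at most $2^{(r-1)n+o(n)}$.

\emph{Case 3: at least $r$ classes are heavy, and no two of them are adjacent.} For each $t$, the classes $B_{1,t},\dots,B_{k,t}$ are pairwise adjacent. So exactly one of them is heavy, say $B_{i(t),t}$. Non-adjacency also forces $i(t)=i(t+1)$. Thus the heavy classes are $B_{i,1},\dots,B_{i,r}$ for a single $i$.

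The set $T=D\setminus I_i$ is nonempty by assumption. A vertex of $T$ lying in $B_{i',t}$ is joined to every vertex of $D\cap B_{i,t}$, so $e(D)\ge n^{2/3}|T|$. Summing over $D\cap I_i$ by means of \eqref{eq:class}, and then over $T$, we see that these sets contribute at most
\[
\sum_{i=1}^k z_i^r\Bigl(\bigl(1+2^{-n^{2/3}}\bigr)^{|B|}-1\Bigr)=O\bigl(n\,2^{-n^{2/3}}2^{rn}\bigr).
\]
The contributions from the first two cases are of smaller order, and (3) follows.
\end{proof}

\subsection{The limiting rank sequence}\label{sec:mixture}

For use in Section~\ref{sec:shape}, we allow some additional direct factors. Fix an element $y_*$ of any Coxeter system and a real number $\kappa\ge0$. Let $\mu_*$ and $\sigma_*^2$ be the mean and variance of length on $[1,y_*]$. With $N_n=\lfloor\kappa|A|\rfloor$, put
\[
\hat y_n=(y_n,\underbrace{y_*,\dots,y_*}_{N_n}),\qquad \hat Q_i=Q_i\times[1,y_*]^{N_n},\qquad \hat K_n=K_n\,\bigl|[1,y_*]\bigr|^{N_n}.
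\]
For Theorem~\ref{thm:peaks} we will only need $\kappa=0$, in which case the hats can be dropped.

\begin{prop}\label{prop:mixture}
Fix $k$, $\rho_1,\dots,\rho_k$, $y_*$, and $\kappa$ as above, and let $\xi_1,\dots,\xi_k\in\R$. Then $r$ and $\nu_1,\dots,\nu_k$ can be chosen so that the following holds. There are real numbers $a_n$ and $b_n$, with $b_n/n$ a positive constant and
\[
\frac{a_n}{\ell(\hat y_n)}\longrightarrow\frac{1+\kappa\mu_*}{2+\kappa\ell(y_*)},
\]
such that, uniformly in $j\in\Z$,
\begin{align}
\frac{b_n}{\hat K_n}\,\#\{x\in\hat Q_i\mid\ell(x)=j\}&=\rho_i\,\varphi\Bigl(\frac{j-a_n}{b_n}-\xi_i\Bigr)+o(1)\qquad(i\in[k]),\label{eq:piece}\\
\frac{b_n}{\hat K_n}\,c_j(\hat y_n)&=\sum_{i=1}^k\rho_i\,\varphi\Bigl(\frac{j-a_n}{b_n}-\xi_i\Bigr)+o(1).\label{eq:whole}
\end{align}
\end{prop}

\begin{proof}
We begin by choosing the parameters. Let $\xi=\min_i\xi_i$, and fix $\delta_0>0$ with $\delta_0(\xi_i-\xi)<\frac12$ for all $i$. For $0\le\delta\le\delta_0$, put
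\[
\nu_i=\tfrac32-\delta(\xi_i-\xi)\qquad\text{and}\qquad\tau=(1+2\kappa\sigma_*^2)\,\tau_0,
\]
with $\tau_0$ as in \eqref{eq:A}. The positive number $\tau$ depends continuously on $\delta$, and is at most a constant times $r$. Fix $r$ so large that $r\delta/2>\sqrt\tau$ at $\delta=\delta_0$. The opposite inequality holds at $\delta=0$, so we may fix $\delta$ with $r\delta/2=\sqrt\tau$. Then
\begin{equation}\label{eq:centers}
\tfrac r2\bigl(\tfrac32-\nu_i\bigr)=\sqrt\tau\,(\xi_i-\xi)\qquad\text{for all } i .
\end{equation}
Define
\[
b_n=n\sqrt\tau\qquad\text{and}\qquad a_n=|A|+|B|+N_n\mu_*-\tfrac34rn-b_n\xi .
\]
Since $\ell(\hat y_n)=2|A|+|B|+N_n\ell(y_*)$, the ratio $a_n/\ell(\hat y_n)$ has the stated limit.

By Proposition~\ref{prop:cubulate}, the length of a uniformly random element of $\hat Q_i$ has the form $U_n+Y_n$ with $U_n$ and $Y_n$ independent, as follows. The variable $U_n$ is binomial with parameters $d_1=2|A|+O(n)$ and $\frac12$, so that $d_1/(4n^2)\to\tau_0$. The variable $Y_n$ is the sum of a constant, of $O(n)$ independent variables uniform on $\{0,1,2\}$, and of $N_n$ independent copies of length on $[1,y_*]$. The variables of the first kind have total variance $O(n)$, and $N_n/n^2\to2\kappa\tau_0$. So $(Y_n-\E Y_n)/n$ converges to a centered normal variable of variance $2\kappa\sigma_*^2\tau_0$.

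Lemma~\ref{lem:smooth} therefore applies, with total variance $\tau$. By Proposition~\ref{prop:cubulate} and \eqref{eq:centers}, the mean of $U_n+Y_n$ is
\[
|A|+|B|+N_n\mu_*-\tfrac12rh_i=a_n+b_n\xi_i+o(n).
\]
As $\varphi$ is uniformly continuous and $|\hat Q_i|=(\rho_i+o(1))\hat K_n$, we obtain \eqref{eq:piece}.

Finally, parts (2) and (3) of Proposition~\ref{prop:exhaust} show that $c_j(\hat y_n)$ differs from the sum over $i$ of $\#\{x\in\hat Q_i\mid\ell(x)=j\}$ by $o(\hat K_n/n)$, uniformly in $j$. This gives \eqref{eq:whole}.
\end{proof}

\subsection{Peaks and antichains}\label{sec:proofA}

We are now ready to prove our first theorem.

\ThmPeaks*

\begin{proof}
Choose $R>0$ with $\varphi(R/2)<\varphi(0)/k^2$. Use the label $m$ in Definition~\ref{defn:WG}, and apply Proposition~\ref{prop:mixture} with $\kappa=0$, $\rho_i=1/k$, and $\xi_i=iR$. The limiting function in \eqref{eq:whole} is $F(\xi)=\frac1k\sum_i\varphi(\xi-iR)$. For $i\in[k]$ it satisfies
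\[
F(iR)\ge\frac{\varphi(0)}k>\varphi(R/2)\ge F\bigl((i\pm\tfrac12)R\bigr).
\]
Let $j_1,\dots,j_{2k-1}$ be integers nearest to $a_n+b_n\xi$ for $\xi=R,\frac32R,2R,\dots,kR$. Since $b_n\to\infty$, Equation~\eqref{eq:whole} shows that for large $n$ these indices exhibit $k$ peaks in the rank sequence of $[1,y_n]$.

Next, let $\mathcal A_i$ be the set of $x\in Q_i$ with $\ell(x)=j_{2i-1}$ and $D(x)\ne\emptyset$. Each $\mathcal A_i$ is an antichain. If $x\in\mathcal A_i$ and $x'\in\mathcal A_{i'}$ with $i\ne i'$, then $D(x)$ and $D(x')$ are nonempty and disjoint, so $x$ and $x'$ are incomparable by \eqref{eq:reverse}. The union of the $\mathcal A_i$ is thus an antichain. By \eqref{eq:piece} and Proposition~\ref{prop:exhaust}(2), it has $(\varphi(0)+o(1))K_n/b_n$ elements.

On the other hand, any real number is at distance less than $R/2$ from at most one of the points $iR$. Hence $\sup F\le\varphi(0)/k+\varphi(R/2)<\varphi(0)(k+1)/k^2$. Since $(k-1)(k+1)<k^2$, Equation~\eqref{eq:whole} shows that for large $n$ our antichain has more than $(k-1)\max_jc_j(y_n)$ elements.
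\end{proof}

\section{Lower intervals in the symmetric groups}\label{sec:typeA}

This section proves Theorem~\ref{thm:typeA}. Both parts use intervals which are unions of double cosets, and we describe these in Section~\ref{sec:tables}. The two parts are then treated in Sections~\ref{sec:top} and~\ref{sec:sperner}.

\subsection{Double cosets and tables}\label{sec:tables}

Divide $[n]$ into consecutive blocks $P_1,\dots,P_d$, and let $H\le S_n$ be the subgroup preserving each block. The \emph{table} of $x\in S_n$ is the matrix $M=M(x)$ with entries $M_{ab}=\#\{i\in P_a\mid x(i)\in P_b\}$. Two permutations lie in the same double coset of $H$ exactly when they have the same table, and the double coset with table $M$ has
\begin{equation}\label{eq:size}
\prod_a|P_a|!^2\Big/\prod_{a,b}M_{ab}!
\end{equation}
elements. Its longest element $y$ is the one for which $y$ and $y^{-1}$ are decreasing on every block. Define the numbers of concordant and discordant pairs by
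\[
\con(M)=\sum_{a<a',\ b<b'}M_{ab}M_{a'b'}\qquad\text{and}\qquad\dis(M)=\sum_{a<a',\ b>b'}M_{ab}M_{a'b'} .
\]
The following facts are standard, and we include their short proofs.

\begin{lemma}\label{lem:tables}
Let $y$ be the longest element with table $M$.
\begin{enumerate}
\item We have $x\le y$ if and only if $\sum_{a'\le a,\,b'>b}M(x)_{a'b'}\le\sum_{a'\le a,\,b'>b}M_{a'b'}$ for all $a,b$.
\item The length of $y$ is $\binom n2-\con(M)$.
\item The average length on $HyH$ is $\frac12\bigl(\binom n2+\dis(M)-\con(M)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x[i,j]=\#\{i'\le i\mid x(i')>j\}$. Then $x\le y$ if and only if $x[i,j]\le y[i,j]$ for all $i,j$, by \cite[Theorem 2.1.5]{BB}. If $\{i_0+1,\dots,i_1\}$ is a block and $i_0\le i\le i_1$, then
\[
x[i,j]\le\min\bigl(x[i_0,j]+i-i_0,\ x[i_1,j]\bigr),
\]
with equality for $x=y$. So the inequalities at $i_0$ and $i_1$ imply the one at $i$. The same argument applies to the second variable, and (1) follows.

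Regard a permutation as the set of points $(i,x(i))$. A concordant pair of points is never an inversion, and a discordant pair always is. Each remaining pair has both positions in one block or both values in one block. Such a pair is an inversion of $y$, which gives (2). If we multiply $y$ on both sides by independent uniform elements of $H$, then we obtain a uniform element of $HyH$, and each such pair becomes an inversion with probability $\frac12$. This gives (3).
\end{proof}

\subsection{Intervals concentrated near the top}\label{sec:top}

\begin{prop}\label{prop:top}
Let $0<\varepsilon<1$. There are permutations $y$, of arbitrarily large length, such that fewer than $|[1,y]|/(\ell(y)+1)$ elements of $[1,y]$ have length less than $(1-\varepsilon)\ell(y)$.
\end{prop}

\begin{proof}
Fix $d$ with $(d-8)/(d+2)>1-\varepsilon$. For $n=d^2h$, take $d$ blocks of size $dh$, and let $y$ be the longest element whose table has all entries equal to $h$. By Lemma~\ref{lem:tables}(2),
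\[
\ell(y)=\binom n2-\frac{n^2}4\Bigl(1-\frac1d\Bigr)^2\le\frac{d+2}{4d}\,n^2,
\]
and $\ell(y)\to\infty$ as $h\to\infty$. Therefore
\[
(1-\varepsilon)\ell(y)\le\frac{n^2}4-\frac{2n^2}d\le\frac{n(n-1)}4-\frac{n^2}d .
\]
Since $S_n$ is cubulated by $\cC(1,\dots,n-1)$, and $\sum_{i<n}i^2\le n^3/3$, the inequality \eqref{eq:hoeffding} shows that at most $n!\exp(-6n/d^2)$ permutations have length less than $(1-\varepsilon)\ell(y)$.

A product of $d^2$ factorials whose arguments sum to $n$ is smallest when the arguments are equal. So $HyH$ is a largest double coset, by \eqref{eq:size}. There are at most $(n+1)^{d^2}$ tables, and hence $|[1,y]|\ge|HyH|\ge n!\,(n+1)^{-d^2}$. The proportion of elements of $[1,y]$ of length less than $(1-\varepsilon)\ell(y)$ is thus at most $(n+1)^{d^2}\exp(-6n/d^2)$. This is less than $1/(\ell(y)+1)$ for large $h$.
\end{proof}

\subsection{Failure of the Sperner property}\label{sec:sperner}

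The next lemma is a special case of the asymptotic formula for the width of powers of a poset, due to Alekseev and Engel \cite{Alekseev,Engel}.

\begin{lemma}\label{lem:variance}
Let $P=[1,y]$ be a lower Bruhat interval. Suppose that $P$ has a nonempty order ideal $I$ on which the average length is greater than it is on $P$. Then $P^N$ is not Sperner for all sufficiently large $N$.
\end{lemma}

\begin{proof}
Give $P$ the uniform distribution, and put $\sigma^2=\Var(\ell)$. The hypothesis says that $\Cov(\ell,\mathbf 1_I)>0$. For $\delta>0$, let $f=\ell-\delta\mathbf 1_I$. Since $I$ is an order ideal, $x<x'$ implies $f(x')-f(x)\ge1$. We have
\[
\Var(f)=\sigma^2-2\delta\Cov(\ell,\mathbf 1_I)+\delta^2\Var(\mathbf 1_I),
\]
so we can fix $\delta$ such that $\sigma'=\sqrt{\Var(f)}$ satisfies $0<\sigma'<\sigma$. Fix also $\eta>0$ with $\varphi(\eta)/\sigma'>\varphi(0)/\sigma$.

Define $f_N(x_1,\dots,x_N)=\sum_if(x_i)$ on $P^N$. For each $t\in\R$, the set $f_N^{-1}([t,t+1))$ is an antichain. By the central limit theorem, a proportion at least $2\eta\varphi(\eta)+o(1)$ of $P^N$ satisfies $|f_N-\E f_N|\le\eta\sigma'\sqrt N$. These elements are covered by at most $2\eta\sigma'\sqrt N+1$ of the above antichains. So some antichain contains a proportion at least $(\varphi(\eta)+o(1))/(\sigma'\sqrt N)$ of $P^N$. By \eqref{eq:LLT}, every rank contains a proportion at most $(\varphi(0)+o(1))/(\sigma\sqrt N)$, which is smaller for large $N$.
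\end{proof}

\begin{prop}\label{prop:S12}
Let $y_0=[11,10,9,7,6,5,4,12,3,2,1,8]\in S_{12}$, in one-line notation. The average length on the order ideal $I=[1,y_0]\cap S_{11}$ is greater than the average length on $[1,y_0]$.
\end{prop}

\begin{proof}
Use blocks of sizes $7$, $4$, and $1$. Consider the tables
\[
M^{u,v}=\begin{pmatrix}7-u&u&0\\ u&4-u-v&v\\ 0&v&1-v\end{pmatrix},\qquad 0\le u\le3,\quad 0\le v\le 1 .
\]
The permutation $y_0$ is the longest element with table $M^{3,1}$. By Lemma~\ref{lem:tables}(1), we have $x\le y_0$ if and only if $M(x)_{13}=M(x)_{31}=0$ and $M(x)_{12}\le3$. So $[1,y_0]$ is the union of the eight double cosets with tables $M^{u,v}$, and $I$ is the union of those with $v=0$.

By \eqref{eq:size}, the double coset with table $M^{u,v}$ has $7!\,4!\binom7u\binom4u(4-u)^v$ elements. We have
\[
\dis(M^{u,v})=u^2+v\qquad\text{and}\qquad\con(M^{u,v})=(7-u)(5-u)+2u+(4-u-v)(1-v).
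\]
By Lemma~\ref{lem:tables}(3), the average length on this double coset is $\frac12(27+11u)$ if $v=0$, and $16+5u$ if $v=1$. After dividing by $7!\,4!$, the sizes of the double cosets are as follows.
\[
\begin{array}{c|cccc|c|c}
 &u=0&u=1&u=2&u=3&\text{total}&\text{average of }u\\ \hline
v=0&1&28&126&140&295&700/295\\
v=1&4&84&252&140&480&1008/480
\end{array}
\]
The average length is therefore $\frac12\bigl(27+11\cdot\frac{700}{295}\bigr)=\frac{3133}{118}$ on $I$, and $16+5\cdot\frac{1008}{480}=\frac{3127}{118}$ on its complement in $[1,y_0]$.
\end{proof}

\ThmTypeA*

\begin{proof}
The largest of the numbers $c_j(y)$ is at least $|[1,y]|/(\ell(y)+1)$, so (1) follows from Proposition~\ref{prop:top}. The interval in (2) is isomorphic to $[1,y_0]^N$, so (2) follows from Lemma~\ref{lem:variance} and Proposition~\ref{prop:S12}.
\end{proof}

\section{Prescribing the shape}\label{sec:shape}

We now combine the last two sections. Proposition~\ref{prop:mixture} controls the shape of the rank sequence, and the permutations from Proposition~\ref{prop:top} move this shape to the desired location.

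\ThmShape*

\begin{proof}
After rescaling $g$ and $C$, and decreasing $\varepsilon$, we may assume that $g$ has integral $1$. Since $g$ is uniformly continuous, there is $\eta>0$ such that the convolution $g*\varphi_{\eta^2}$ is uniformly within $\varepsilon/3$ of $g$. Cover the support of $g$ by finitely many disjoint short intervals, and keep those over which $g$ has positive integral. Let $\rho_1,\dots,\rho_k$ be these integrals, and let $\eta\xi_1,\dots,\eta\xi_k$ be points of the respective intervals. Put $F(\xi)=\sum_i\rho_i\varphi(\xi-\xi_i)$. If the intervals are short enough, then $k\ge2$, and the function
\[
\eta^{-1}F(\xi/\eta)=\sum_i\rho_i\,\varphi_{\eta^2}(\xi-\eta\xi_i)
\]
is uniformly within $\varepsilon/3$ of $g*\varphi_{\eta^2}$, and hence within $2\varepsilon/3$ of $g$.

Since $\alpha<1$, Proposition~\ref{prop:top} provides a permutation $y_*$ for which the average length $\mu_*$ on $[1,y_*]$ exceeds $\alpha\ell(y_*)$. The ratio $(1+\kappa\mu_*)/(2+\kappa\ell(y_*))$ equals $\frac12$ at $\kappa=0$, and tends to $\mu_*/\ell(y_*)>\alpha$ as $\kappa\to\infty$. So it equals $\alpha$ for some $\kappa\ge0$.

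Apply Proposition~\ref{prop:mixture} to these data, using the label $m=3$, and put
\[
y=\hat y_n,\qquad a=a_n,\qquad b=b_n/\eta,\qquad C=\hat K_n/b .
\]
The underlying Coxeter system is simply-laced. We have $a/\ell(y)\to\alpha$, while $b$ has order $n$ and $\ell(y)$ has order $n^2$. So the conditions on $a$ and $b$ hold for large $n$. By \eqref{eq:whole},
\[
\frac{c_j(y)}C=\eta^{-1}F\Bigl(\frac{j-a}{\eta b}\Bigr)+o(1)
\]
uniformly in $j$. For large $n$, this is within $\varepsilon$ of $g((j-a)/b)$.
\end{proof}

\section{Spherical Schubert varieties in type \texorpdfstring{$\tilde A_4$}{affine A4}}\label{sec:affine}

In Section~\ref{sec:lattices} we recall how the numbers $b_j(\lambda)$ are computed in type $A$. Section~\ref{sec:counter} then proves Theorem~\ref{thm:affine}.

\subsection{Counting lattices}\label{sec:lattices}

For a weakly decreasing vector $\mu\in\Z^n$, put $|\mu|=\sum_i\mu_i$ and $d(\mu)=\sum_{i<j}(\mu_i-\mu_j)$. Let $m_v(\mu)$ be the number of entries of $\mu$ equal to $v$, and define the polynomial
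\[
\gamma_\mu(q)=q^{d(\mu)}\,\frac{[n]_{1/q}!}{\prod_v[m_v(\mu)]_{1/q}!},
\]
where $[n]_q!=[1]_q\cdots[n]_q$. If $n$ divides $|\lambda|$, we identify a weakly decreasing $\lambda\in\Z^n$ with the dominant element $\lambda-\frac{|\lambda|}n(1,\dots,1)$ of the coroot lattice of type $A_{n-1}$. The dominant lattice formula \cite[Theorem 1.4]{BGH} then reads
\begin{equation}\label{eq:dominant}
\sum_jb_j(\lambda)\,q^j=\sum_{\mu\preceq\lambda}\gamma_\mu(q).
\end{equation}
Here $\mu$ runs over the weakly decreasing integer vectors with $|\mu|=|\lambda|$ and $\mu_1+\dots+\mu_i\le\lambda_1+\dots+\lambda_i$ for all $i$.

Suppose that $q$ is a prime power and $\mu_n\ge0$. Then $\gamma_\mu(q)$ is the number of submodules of $\mathbb F_q[[t]]^n$ whose quotient has type $\mu$; see \cite[Chapter V, Section 2]{Macdonald}. By Hermite normal form, the number of submodules of colength $N$ is the complete symmetric polynomial of degree $N$ in $1,q,\dots,q^{n-1}$. This gives the classical identity
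\begin{equation}\label{eq:gauss}
\sum_{\mu_n\ge0,\ |\mu|=N}\gamma_\mu(q)=\qbin{N+n-1}{n-1}=\prod_{i=1}^{n-1}\frac{1-q^{N+i}}{1-q^i}.
\end{equation}

\subsection{The counterexamples}\label{sec:counter}

Let $p(j)$ be the number of partitions of $j$ into parts of size at most $3$, and put
\[
\Pi(q)=\sum_{j\ge0}p(j)q^j=\frac1{(1-q)(1-q^2)(1-q^3)}=1+q+2q^2+3q^3+4q^4+\cdots .
\]

\ThmAffine*

\begin{proof}
In the above notation, $n=5$ and $\lambda=(3r-1,\,2r+1,\,0,\,0,\,0)$. The sum $N=|\lambda|=5r$ is divisible by $5$, so $\lambda$ lies in the coroot lattice. A weakly decreasing $\mu$ with $|\mu|=N$ satisfies $\mu\preceq\lambda$ exactly when $\mu_5\ge0$ and $\mu_1\le3r-1$.

The vectors which occur in \eqref{eq:gauss} but not in \eqref{eq:dominant} are thus $\mu=(N-j,\mu')$, where $0\le j\le2r$ and $\mu'$ is a partition of $j$ with at most four parts. For these we have $\mu_1>\mu_2$ and $d(\mu)=4N-5j+d(\mu')$. Hence $\gamma_\mu=q^{4N-5j-4}\,[5]_q\,\gamma_{\mu'}$. Applying \eqref{eq:gauss} with $n=5$ and with $n=4$, we obtain
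\begin{equation}\label{eq:exact}
\sum_jb_j(\lambda)\,q^j=\qbin{N+4}4-[5]_q\sum_{j=0}^{2r}q^{4N-5j-4}\qbin{j+3}3 .
\end{equation}

We multiply \eqref{eq:exact} by $1-q$ and work modulo $q^{2N+1}$. In the last sum only the term $j=2r$ survives. It carries the factor $q^{2N-4}$, and $(1-q)[5]_q\qbin{2r+3}3\equiv\Pi(q)$ modulo $q^5$. For the first term, $\prod_{i=1}^4(1-q^{N+i})\equiv1-q^{N+1}[4]_q$, and
\[
\frac1{(1-q^2)(1-q^3)(1-q^4)}=(1+q^3)\,\Pi(q^2),\qquad\frac{[4]_q}{(1-q^2)(1-q^3)(1-q^4)}=\Pi(q).
\]
Altogether,
\[
(1-q)\sum_jb_j(\lambda)\,q^j\equiv(1+q^3)\,\Pi(q^2)-\bigl(q^{N+1}+q^{2N-4}\bigr)\Pi(q)\pmod{q^{2N+1}} .
\]
Comparing the coefficients of $q^{2N-1}$ and of $q^{2N}$ gives
\begin{align*}
b_{2N-1}(\lambda)-b_{2N-2}(\lambda)&=p(N-2)-p(N-2)-p(3)=-3,\\
b_{2N}(\lambda)-b_{2N-1}(\lambda)&=p(N)-p(N-1)-4 .
\end{align*}
Now $p(N)-p(N-1)$ is the number of partitions of $N$ into parts $2$ and $3$. This is at least $\lfloor N/6\rfloor$, which is at least $5$ because $N\ge30$. So the second difference is positive. Since $2N=10r$, the theorem follows.
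\end{proof}

\begin{thebibliography}{AMSE87}

\bibitem[AMSE87]{AMSE}
Y.~Alavi, P.~J. Malde, A.~J. Schwenk, and P.~Erd\H{o}s,
\emph{The vertex independence sequence of a graph is not constrained},
Congr. Numer. \textbf{58} (1987), 15--23.

\bibitem[Ale74]{Alekseev}
V.~B. Alekseev,
\emph{The number of monotone $k$-valued functions},
Problemy Kibernet. \textbf{28} (1974), 5--24.

\bibitem[BK13]{BK}
A.~Bhattacharyya and J.~Kahn,
\emph{A bipartite graph with non-unimodal independent set sequence},
Electron. J. Combin. \textbf{20} (2013), no.~4.

\bibitem[BMT25]{BMT}
A.~Bishop, E.~Mili\'cevi\'c, and A.~Thomas,
\emph{Cubulation of Bruhat graphs},
arXiv:2504.03046.

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti,
\emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BE09]{BE}
A.~Bj\"orner and T.~Ekedahl,
\emph{On the shape of Bruhat intervals},
Ann. of Math. (2) \textbf{170} (2009), 799--817.

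\bibitem[Bre24]{Brenti}
F.~Brenti,
\emph{Some open problems on Coxeter groups and unimodality},
arXiv:2410.09897.

\bibitem[BGH23]{BGH}
G.~Burrull, T.~Gui, and H.~Hu,
\emph{Asymptotic log-concavity of dominant lower Bruhat intervals via Brunn--Minkowski inequality},
arXiv:2311.17980.

\bibitem[DLLW26]{DLLW}
A.~Divoux, M.~Larson, C.~Lowen, and S.~Wang,
\emph{Matroid flat counts can have many peaks},
arXiv:2608.07342.

\bibitem[Eng97]{Engel}
K.~Engel,
\emph{Sperner theory},
Encyclopedia of Mathematics and its Applications 65, Cambridge University Press, 1997.

\bibitem[GG25]{GG}
C.~Gaetz and Y.~Gao,
\emph{Billey--Postnikov posets, rationally smooth Schubert varieties, and Poincar\'e duality},
arXiv:2512.08168.

\bibitem[Hoe63]{Hoeffding}
W.~Hoeffding,
\emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem[Mac95]{Macdonald}
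I.~G. Macdonald,
\emph{Symmetric functions and Hall polynomials},
second edition, Oxford University Press, 1995.

\bibitem[Pet75]{Petrov}
V.~V. Petrov,
\emph{Sums of independent random variables},
Springer, 1975.

\bibitem[Sta80]{Stanley}
R.~P. Stanley,
\emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property},
SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem[Sta90]{Stanton}
D.~Stanton,
\emph{Unimodality and Young's lattice},
J. Combin. Theory Ser. A \textbf{54} (1990), 41--53.

\end{thebibliography}

\end{document}
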